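\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}
\def\bK{\mathbb{K}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\fm{\mathfrak{m}}
\def\NS{\mathrm{NS}}
\def\ve{\varepsilon}
\title{\bf Resonant Siegel Disks and\\ Dynamics on Projective K3 Surfaces\thanks{MSC(2020): 14J28, 14J50, 37F80, 37J40. Keywords: K3 surfaces; automorphisms; entropy; Siegel disks; Birkhoff normal forms; Gauss-Manin connection; H\'enon maps.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Siegel disk on a projective K3 surface would have to be resonant, and it is an open question whether an automorphism of positive entropy can have one. We show that its multipliers must be algebraic, and that only finitely many values are possible once the entropy is bounded. Outside a finite set of multipliers and the roots of unity, a Birkhoff invariant of uniformly bounded order is nonzero. For area-preserving H\'enon maps a second method bounds all conjugates of a linearizable multiplier by the degree.
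\end{abstract}

\section{Introduction} \label{sec:intro}

Can an automorphism of positive entropy on a projective K3 surface act as a rotation around one of its fixed points? Without projectivity it can. McMullen \cite{McMullen} produced K3 surface automorphisms with Siegel disks from Salem numbers. Iwasaki and Takada \cite{IT1,IT2} produced many more from hypergeometric groups, covering every admissible Picard number, and Iwasaki \cite{Iwasaki} added rotation domains of rank one. All of these surfaces are non-projective.

Let us recall what changes in the projective case. An automorphism $f$ of a K3 surface $X$ has entropy $h(f)=\log\lambda(f)$, where $\lambda(f)$ is the spectral radius of $f^*|H^2(X)$. It multiplies the holomorphic $2$-form $\eta$ by a number $\delta(f)$, which is the product of the two multipliers at any fixed point. If $X$ is projective then $\delta(f)$ is a root of unity. An iterate of $f$ is therefore {\sl symplectic}, that is, it preserves $\eta$, and its multipliers form a resonant pair $q^{\pm1}$. This excludes Siegel disks with multiplicatively independent multipliers \cite[Theorem 7.2]{McMullen}.

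McMullen, and later Cantat \cite{Cantat2}, asked whether the Fatou set can nevertheless be nonempty. Two kinds of components are conceivable: those without periodic points, and {\sl resonant Siegel disks}, which surround a periodic point. Cao \cite{Cao} recently constructed invariant products of annuli, which realize the fixed-point-free possibility. This article is about resonant Siegel disks.

Here the obstruction to linearization is not a matter of small divisors. It is the sequence $b_1,b_2,\dots$ of Birkhoff invariants, all of which must vanish. For a map given by explicit formulas one can try to compute a nonzero one, in the spirit of Moser's study of Cremona maps \cite{Moser2}. Our task is to find one for an arbitrary automorphism at an arbitrary periodic point, possibly on a $(-2)$-curve. Multipliers and linearizability at a periodic point refer to the first return map.

\begin{theorem} \label{thm:main1}
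Let $f$ be an automorphism of positive entropy on a projective K3 surface. If $f$ is formally linearizable at a periodic point $p$, in particular if $p$ lies in the Fatou set, then the multipliers at $p$ are algebraic numbers.
\end{theorem}

Thus for all but countably many $\vartheta\in\bR$, a periodic point with multiplier $e^{2\pi i\vartheta}$ is never linearizable. By the Gel'fond-Schneider theorem this holds for every irrational algebraic $\vartheta$, such as the golden mean. The statement is not vacuous, since every multiplier other than $0$ and $-1$ occurs within a single family (Example \ref{ex:node}). Our next theorem deals with algebraic multipliers.

\begin{theorem} \label{thm:main2}
For every $h>0$ there exist a finite set $E(h)\subset\overline{\bQ}$ and an integer $n(h)$ with the following property. Let $f$ be a symplectic automorphism of a projective K3 surface with $0<h(f)\le h$, and let $p$ be a fixed point with multipliers $q^{\pm1}$. If $q$ is neither a root of unity nor an element of $E(h)$, then one of the Birkhoff invariants $b_1,\dots,b_{n(h)}$ at $p$ is nonzero.

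Consequently only finitely many numbers occur as multipliers at fixed points in the Fatou sets of all automorphisms of projective K3 surfaces with entropy in $(0,h]$.
\end{theorem}

The main idea is to treat a transcendental multiplier as a parameter $t$ and to move it to a root of unity. There an iterate of $f$ is the time-one map of a formal Hamiltonian with an isolated degenerate critical point. If $f$ were linearizable, the period of this Hamiltonian along a vanishing cycle would be independent of the energy and would have a pole at $t=0$. The Gauss-Manin connection has no singularity along $t=0$, and this gives a contradiction.

Approaching roots of unity is a familiar device in linearization problems; see Yoccoz \cite{Yoccoz}. The formal Hamiltonian goes back to Takens \cite{Takens}, and the finiteness property we use to Brieskorn \cite{Brieskorn}. Periods were related to normal forms by Colin de Verdi\`ere and Vey \cite{CV}, and to isochronous Hamiltonians by Gavrilov \cite{Gavrilov}.

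This argument does not locate the exceptional multipliers. For area-preserving polynomial maps, the setting of \cite{Moser2}, we can bound them by a different method. Write $\lambda(f)$ for the dynamical degree of a polynomial automorphism.

\begin{theorem} \label{thm:main3}
Let $f$ be a polynomial automorphism of $\bC^2$ with Jacobian $1$ and $\lambda(f)>1$. If $f$ is formally linearizable at a point of period $n$ with multipliers $q^{\pm1}$, then $q$ is algebraic and every conjugate $q'$ of $q$ satisfies
$$\lambda(f)^{-n}\le|q'|\le\lambda(f)^n .$$
\end{theorem}

Galois conjugation, used on rational surfaces by McMullen \cite{McMullen2} and by Bedford and Kim \cite{BK}, reduces this to the case of a saddle. A linearizable saddle gives a family of invariant entire curves $\bC^\times\to\bC^2$. We show that the symplectic action of such a curve is exponentially large in terms of its size (Proposition \ref{prop:action}), and the maximum principle then rules the family out.

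\begin{remark}
We do not prove that resonant Siegel disks never exist on projective K3 surfaces. For each bound on the entropy and the period, finitely many algebraic multipliers remain undecided. The set $E(h)$ itself is nonempty for large $h$, because Kummer examples are linearizable at their saddle points.
\end{remark}

The article is arranged as follows. In \S\ref{sec:bnf} we recall Birkhoff normal forms. In \S\ref{sec:iso} we prove the local result on which the K3 theorems rest. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in \S\ref{ss:alg} and \S\ref{ss:fin}. The last two sections use only \S\ref{sec:bnf}. They contain the estimate for the action (\S\ref{sec:curves}) and the proof of Theorem \ref{thm:main3} (\S\ref{sec:henon}).

\section{Birkhoff Normal Forms} \label{sec:bnf}

Let $\bK$ be a field of characteristic zero. Let $g$ be a formal automorphism of $(\bK^2,0)$ preserving a $2$-form $\eta$ with $\eta(0)\ne0$. Suppose that its multipliers $q^{\pm1}$ lie in $\bK$ and are not roots of unity. By Birkhoff's theorem \cite[\S23]{SM} there are formal coordinates in which
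\begin{equation} \label{eqn:bnf}
\eta=dx\wedge dy,\qquad g(x,y)=\bigl(x\,\Lambda(xy),\ y/\Lambda(xy)\bigr),\qquad \Lambda(z)=q\,(1+b_1z+b_2z^2+\cdots).
\end{equation}
The $b_k$ are the {\sl Birkhoff invariants}. If $b_k$ is the first nonzero one, then $g^*x=qx+qb_kx^{k+1}y^k+\cdots$ exhibits a Jordan block. Hence $b_1=\dots=b_k=0$ if and only if
\begin{equation} \label{eqn:ss}
\prod_{|i|\le2k+1}(g^*-q^i)=0\qquad\mbox{on}\quad\bK[[x,y]]/(x,y)^{2k+2}.
\end{equation}

A formal automorphism is conjugate to a diagonal linear map exactly when it acts semisimply on all jet spaces, as one sees by lifting eigenvectors from the cotangent space. So $g$ is formally linearizable if and only if all $b_k$ vanish.

At a fixed point in the Fatou set of a K3 surface automorphism, the powers of the action on each jet space are bounded and the eigenvalues have modulus one. Such a point is therefore formally linearizable. Its multipliers are not roots of unity if the automorphism has infinite order and is symplectic.

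\section{Isochronous Deformations} \label{sec:iso}

Put $\cO:=\bC[[x,y,t]]$, $R:=\bC[[z,t]]$ and $\bK:=\bC((t))$. Differential forms and the operator $d$ are taken relative to the parameter $t$. We write $\Omega^i$ for the $i$-forms with coefficients in $\cO$.

\begin{theorem} \label{thm:local}
Let $g$ be a formal automorphism of the $(x,y)$-plane over $\bC[[t]]$ that fixes the origin and preserves a generator $\eta$ of $\Omega^2$. Suppose that its multipliers are $e^{\pm\tau}$ with $0\ne\tau\in t\,\bC[[t]]$. Suppose also that the origin is an isolated fixed point at $t=0$, that is, the ideal $(g^*x-x,\,g^*y-y,\,t)$ has finite codimension in $\cO$. Then $g$ is not formally linearizable over $\bK$.
\end{theorem}

\subsection{The Hamiltonian} \label{ss:ham}

Let $\fm$ be the maximal ideal of $\cO$. Since $g^*$ is unipotent on each $\cO/\fm^j$, its logarithm $\xi:=\log g^*$ is a continuous $\bC[[t]]$-linear derivation of $\cO$. It preserves the ideal $(x,y)$ and satisfies $L_\xi\eta=0$. Hence $\iota_\xi\eta=dK$ for a unique $K\in(x,y)^2$.

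Since $g^*=\exp\xi$, the elements $g^*x-x$ and $g^*y-y$ lie in $(\xi x,\xi y)=(K_x,K_y)$. By hypothesis $K_0:=K|_{t=0}$ therefore has an isolated critical point, and $\cO/(K_x,K_y)$ is a finite $\bC[[t]]$-module. By the Cayley-Hamilton theorem there is a {\sl monic} polynomial $\Delta\in\bC[[t]][z]$ such that
\begin{equation} \label{eqn:Delta}
\Delta(K)\,\Omega^2\subset dK\wedge\Omega^1 .
\end{equation}
Let $R$ act on forms by $z\mapsto K$. The following is a formal version of Brieskorn's finiteness theorem \cite{Brieskorn}.

\begin{lemma} \label{lem:finite}
The $R$-module $\Omega^2/(dK\wedge d\cO)$ is finitely generated.
\end{lemma}

\begin{proof}
A subscript $0$ denotes reduction modulo $t$. We first show that
$$V:=\Omega_0^2/(K_0\Omega_0^2+dK_0\wedge d\cO_0)$$
has finite dimension. The image of $dK_0\wedge\Omega^1_0$ has finite codimension in $V$. This image is a quotient of $\Omega^1_C/d\cO_C$, where $C$ is the reduced formal curve $K_0=0$. Let $\tilde C$ be its normalization. The maps $\cO_C\to\cO_{\tilde C}$ and $\Omega^1_C\to\Omega^1_{\tilde C}$ have finite-dimensional kernels and cokernels, and $d\cO_{\tilde C}=\Omega^1_{\tilde C}$. So $\Omega^1_C/d\cO_C$ has finite dimension, and so does $V$.

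Choose $\omega_1,\dots,\omega_r\in\Omega^2$ whose images span $V$. Every $\omega\in\Omega^2$ can be written as
$$\omega=\textstyle\sum c_i\omega_i+dK\wedge dG+K\omega'+t\omega'',\qquad c_i\in\bC .$$
Repeat this for $\omega'$ and $\omega''$, and so on. Since $K,t\in\fm$, the process converges and gives $\omega\in\sum R\,\omega_i+dK\wedge d\cO$.
\end{proof}

\subsection{The Module of Periods} \label{ss:periods}

\begin{proof}[Proof of Theorem $\ref{thm:local}$]
Suppose that $g$ is linearizable over $\bK$. By \eqref{eqn:bnf} there are formal coordinates $X,Y\in\bK[[x,y]]$ with $g(X,Y)=(e^\tau X,e^{-\tau}Y)$ and, after rescaling $X$,
$$\eta=\tau^{-1}dX\wedge dY .$$
The series for $\log g^*$ converges $t$-adically on each jet space in $(x,y)$, so it is compatible with this change of coordinates. Hence $\xi=\tau(X\partial_X-Y\partial_Y)$ and $K=XY$.

Define the {\sl period} of a $2$-form over $\bK[[x,y]]$ by
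$$P\Bigl(\sum_{i,j} w_{ij}X^iY^j\,dX\wedge dY\Bigr):=\sum_j w_{jj}z^j\in\bK[[z]] .$$
This map is $R$-linear and $P(\eta)=\tau^{-1}$. It kills every form $dK\wedge dG=(YG_Y-XG_X)\,dX\wedge dY$. By Lemma \ref{lem:finite},
$$M:=P(\Omega^2)\subset\bK[[z]]$$
is a finitely generated $R$-module.

We claim that for all $1$-forms $\alpha$ and $2$-forms $\omega$ over $\bK[[x,y]]$,
\begin{equation} \label{eqn:GM}
\partial_zP(dK\wedge\alpha)=P(d\alpha),\qquad
\partial_tP(\omega)=P(\partial_t\omega)-\partial_zP(K_t\,\omega),
\end{equation}
where $\partial_t\omega$ and $K_t$ are taken at fixed $(x,y)$. For $\alpha=a\,dX+b\,dY$, the coefficient of $z^j$ on either side of the first formula is $(j+1)(b_{j+1,j}-a_{j,j+1})$. For the second formula put $v:=X_t\partial_X+Y_t\partial_Y$, so that $v(K)=K_t$. The $t$-derivative at fixed $(x,y)$ is the $t$-derivative at fixed $(X,Y)$ plus $L_v$. Thus $P(\partial_t\omega)=\partial_tP(\omega)+P(d\iota_v\omega)$. Now apply the first formula and use $dK\wedge\iota_v\omega=K_t\,\omega$.

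For $\omega\in\Omega^2$ write $\Delta(K)\omega=dK\wedge\alpha$ with $\alpha\in\Omega^1$, as in \eqref{eqn:Delta}. The first formula in \eqref{eqn:GM} gives
$$\Delta\,\partial_zP(\omega)=P(d\alpha)-(\partial_z\Delta)P(\omega)\in M .$$
The second one then gives $\Delta\,\partial_tM\subset M$.

Let $R'\subset\bK((z))$ be the localization of $R$ at the prime ideal $(t)$. It is a discrete valuation ring stable under $\partial_t$, and $\Delta$ is a unit in it because $\Delta$ is monic. So $R'M$ is a Noetherian $R'$-module stable under $\partial_t$. It contains $\tau^{-1}$ and hence all $\partial_t^n(\tau^{-1})$. These have poles of strictly increasing order along $t=0$, so they generate a strictly increasing chain of submodules. This is a contradiction.
\end{proof}

\section{K3 Surface Automorphisms} \label{sec:K3}

In this section $f$ is a symplectic automorphism of positive entropy on a projective K3 surface $X$. We refer to \cite{Huybrechts} for K3 surfaces and to \cite{Cantat1} for the action of $f$ on cohomology.

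\subsection{Periodic Curves} \label{ss:curves}

The characteristic polynomial of $f^*|H^2(X,\bZ)$ is $S\cdot C$, where $S$ is the minimal polynomial of $\lambda(f)$ and $C$ is a product of cyclotomic polynomials. The eigenvalues $\lambda(f)^{\pm1}$ have nef eigenvectors $\theta^\pm$. These span a plane $\Pi$ of signature $(1,1)$, whose orthogonal complement in $\NS(X)\otimes\bR$ is negative definite. The lattice $\Gamma:=\ker S(f^*)\subset\NS(X)$ spans the smallest rational subspace containing $\Pi$. So a rational class orthogonal to $\Pi$ is orthogonal to $\Gamma$.

A periodic irreducible curve is orthogonal to $\Pi$. Conversely, the irreducible curves orthogonal to $\Pi$ are $(-2)$-curves, and there are at most $20$ of them. They are permuted by $f$, so they are periodic.

\begin{lemma} \label{lem:L}
There is a big and nef class $L\in\Gamma$ such that the curves orthogonal to $L$ are exactly the periodic curves. If $h(f)\le h$, it can be chosen with $L^2$ and $L\cdot f^*L$ bounded in terms of $h$.
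\end{lemma}

\begin{proof}
The orthogonal projection of a $(-2)$-curve to $\Gamma\otimes\bQ$ is a vector $v$ of the dual lattice $\Gamma^\vee$ with $v^2\ge-2$. The hyperplanes orthogonal to the nonzero vectors of $\Gamma^\vee$ with $v^2\ge-2$ are locally finite in the positive cone of $\Gamma$, and none of them contains $\Pi$. Scale $\theta^\pm$ so that $\theta:=\theta^++\theta^-$ lies on none of them. Take $L\in\Gamma$ in the same chamber as $\theta$. Then $L$ and $\theta$ have the same sign on every $(-2)$-curve, so $L$ has the first property.

The choice of $L$ depends only on $(\Gamma,f^*|\Gamma)$ and the positive cone. For $h(f)\le h$ there are finitely many pairs $(S,C)$. The discriminant group of $\Gamma$ is isomorphic to $H^2(X,\bZ)/(\Gamma\oplus\Gamma^\perp)$, which is killed by the resultant of $S$ and $C$. Hence there are finitely many lattices $\Gamma$. Each $O(\Gamma)$ has finitely many conjugacy classes with the irreducible characteristic polynomial $S$, because the integral points of a closed orbit form finitely many arithmetic orbits \cite[Theorem 6.9]{BHC}. This gives the bound.
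\end{proof}

The linear system $|3L|$ contracts exactly the periodic curves. Its image $\bar X$ has only rational double points, and $f$ induces an automorphism of $\bar X$ without periodic curves.

\subsection{Rational Double Points} \label{ss:rdp}

Let $p\in X$ be a fixed point with multipliers $q^{\pm1}$ and let $\bar p\in\bar X$ be its image. We have $(\bar X,\bar p)\cong(\bC^2,0)/G$ for a finite, possibly trivial, group $G\subset\mathrm{SL}(2,\bC)$. The map $f$ lifts to a germ $\tilde f$ of $(\bC^2,0)$. This germ normalizes $G$ and preserves the nowhere vanishing pull-back of $\eta$. After passing to an iterate, $\tilde f$ commutes with $G$. Let $\nu^{\pm1}$ be its multipliers.

\begin{lemma} \label{lem:lift}
Suppose that $q$ is not a root of unity and that $f$ is formally linearizable at $p$. Then $\tilde f$ is formally linearizable, and $\nu^{|G|}=q^i$ for some integer $i\ne0$.
\end{lemma}

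\begin{proof}
The ring $A:=\bC[[x,y]]^G=\hat\cO_{\bar X,\bar p}$ injects into $\hat\cO_{X,p}$. By Chevalley's lemma on descending chains of ideals in a complete local ring, each jet space of $A$ is an $f^*$-equivariant subquotient of a jet space at $p$. So $f^*$ is semisimple on the jet spaces of $A$, with eigenvalues in $q^{\bZ}$.

It follows that the unipotent part in the Jordan decomposition of $\tilde f$ acts trivially on $A$. It thus belongs to $G$, and is the identity. So $\tilde f$ is formally conjugate to a diagonal map. Since $f$ has infinite order, $\nu$ is not a root of unity. Hence $G$ preserves the eigenlines of $d\tilde f$. The $|G|$-th power of a linear eigenfunction is then $G$-invariant, so $\nu^{|G|}$ is an eigenvalue on a jet space of $A$.
\end{proof}

\subsection{Algebraicity of Multipliers} \label{ss:alg}

\begin{proof}[Proof of Theorem $\ref{thm:main1}$]
Passing to an iterate, we may assume that $f$ is symplectic and fixes $p$. Suppose that $q$ is transcendental.

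The data $X,\bar X,L,f,\eta,p,q$ are defined over a finitely generated extension of $\overline{\bQ}$. So they form the fiber of a family over a smooth irreducible variety $B/\overline{\bQ}$, at a point $b_*\in B(\bC)$ that is generic over $\overline{\bQ}$. After shrinking $B$ we have the following.
\begin{enumerate}
\item The $X_b$ form a smooth family of K3 surfaces with symplectic automorphisms $f_b$ of constant entropy, and with fixed points $p_b$ of multipliers $q(b)^{\pm1}$.
\item The $\bar X_b$ form a flat family of surfaces with minimal resolutions $X_b$. The type of the singularity at $\bar p_b$ is constant.
\item No $\bar X_b$ contains a periodic curve.
\end{enumerate}

Only the third item needs an argument. Let $L_0$ be the component of $L$ orthogonal to the plane $\Pi_b$. The number $L_0^2$ is determined by the action on cohomology, so it does not depend on $b$. By the Cauchy-Schwarz inequality, a periodic irreducible curve $D\subset X_b$ satisfies $(L\cdot D)^2\le-2L_0^2$. There are at most $20$ such curves. So if $\bar X_b$ has a periodic curve, then it has an invariant curve of uniformly bounded degree. The latter condition defines a constructible subset of $B$ over $\overline{\bQ}$. It does not contain $b_*$, so we can remove its closure.

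The identities \eqref{eqn:ss} at $p_b$ are Zariski closed conditions over $\overline{\bQ}$. They hold at $b_*$ and hence on all of $B$. Thus $f_b$ is formally linearizable at $p_b$ whenever $q(b)$ is not a root of unity.

Since $q(b_*)$ is transcendental, the function $q$ is nonconstant. So it takes a root of unity as a value at some $b_0\in B$. Restrict the family to a holomorphic disk with coordinate $t$, centered at $b_0$, on which $q$ is nonconstant.

A deformation of a rational double point of constant type is trivial, since the original singularity occurs only in the central fiber of the semiuniversal deformation. So the family of germs $(\bar X_t,\bar p_t)$ is the product of $(\bC^2,0)/G$ with a disk. The maps $f_t$ lift to a holomorphic family of area-preserving germs $\tilde f_t$. Passing to an iterate and replacing $t$ by $t^2$, we may assume that $\tilde f_t$ commutes with $G$ and has holomorphic multipliers $\nu(t)^{\pm1}$.

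Lemma \ref{lem:lift} applies for all but countably many $t$. Hence a single relation $\nu(t)^{|G|}=q(t)^i$ with $i\ne0$ holds identically in $t$, and so do the identities \eqref{eqn:ss} for $\tilde f_t$. Therefore $\nu$ is nonconstant, $\nu(0)^n=1$ for some $n\ge1$, and $\tilde f$ is linearizable over $\bC((t))$.

The map $g:=\tilde f^{\,n}$ has multipliers $e^{\pm\tau}$ with $0\ne\tau\in t\,\bC[[t]]$. At $t=0$ the origin is an isolated fixed point of $g$, since otherwise $f_0^n$ would fix a curve in $\bar X_0$. This contradicts Theorem \ref{thm:local}.
\end{proof}

\subsection{Bounded Entropy} \label{ss:fin}

\begin{proof}[Proof of Theorem $\ref{thm:main2}$]
By Lemma \ref{lem:L}, the surface $\bar X$ and the graph of $f$ are subvarieties of bounded degree in projective spaces of bounded dimension. So the pairs $(\bar X,f)$ correspond to points in finitely many Chow varieties.

Take the Zariski closure of these points. Over a dense open subset of each component, after a finite base change, the minimal resolutions form a smooth family with an automorphism. One fiber is a K3 surface with a symplectic automorphism of positive entropy, and hence all fibers are. Continue by Noetherian induction, and then add a fixed point and one of its multipliers to the data. We obtain a family of quadruples $(X_b,f_b,p_b,q(b))$ over a scheme $B$ of finite type over $\bC$. It contains every quadruple in the theorem, and Theorem \ref{thm:main1} applies to all its members.

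Let $Z_n\subset B$ be the closed subset where \eqref{eqn:ss} holds for all $k\le n$. This descending chain is constant from some $n(h)$ on. By Theorem \ref{thm:main1} the function $q$ takes no transcendental value on $Z_{n(h)}$. So it is constant and algebraic on each irreducible component of $Z_{n(h)}$. Let $E(h)$ be the set of these values. The first assertion now follows from \S\ref{sec:bnf}.

For an arbitrary automorphism of a projective K3 surface, $\delta(f)$ is a root of unity of degree at most $21$. Its order $m$ is therefore bounded. The second assertion follows by applying the first to $f^m$.
\end{proof}

\begin{example} \label{ex:node}
Let $s\ne-1,2$. Consider a general surface of degree $(2,2,2)$ in $(\bP^1)^3$ of the form
$$x^2+y^2+z^2+s(xy+yz+zx)+(\mbox{terms of total degree}\ge3)=0 .$$
Its only singularity is a node at the origin, and its three projections to $(\bP^1)^2$ are finite double covers. The product $f$ of the three covering involutions acts on the resolved K3 surface with entropy $\log(9+4\sqrt5)$. On the tangent space at the node it is a product of three reflections, with characteristic polynomial
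$$(T+1)\bigl(T^2+(s^3-3s^2+2)T+1\bigr).$$
So $f$ acts on the exceptional conic with a multiplier $\alpha$ such that $\alpha+\alpha^{-1}=s^3-3s^2+2$. Every $\alpha\ne0,-1$ occurs. By Theorem \ref{thm:main2}, the fixed points on the conic lie outside the Fatou set for all but finitely many $\alpha$.
\end{example}

\section{Invariant Entire Curves} \label{sec:curves}

From now on $f$ is a polynomial automorphism of $\bC^2$ with Jacobian $1$ and $\lambda:=\lambda(f)>1$. By Friedland and Milnor \cite{FM} we may assume that it is a composition of $k$ H\'enon maps. This means that $f(u_0,u_1)=(u_k,u_{k+1})$, where the polynomials $u_j$, $j\in\bZ$, satisfy
\begin{equation} \label{eqn:rec}
u_{j+1}+\delta_ju_{j-1}=P_j(u_j),\qquad m_j:=\deg P_j\ge2,\qquad\delta_1\cdots\delta_k=1 ,
\end{equation}
with $P_j$ and $\delta_j$ periodic of period $k$. There is an $R_0>1$ such that
\begin{equation} \label{eqn:esc}
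|u_j|\ge\max(R_0,|u_{j\mp1}|)\quad\Longrightarrow\quad|u_{j\pm1}|\ge|u_j|^{3/2}.
\end{equation}
The Green functions $G^\pm\ge0$ are continuous and plurisubharmonic. They satisfy $G^\pm\circ f=\lambda^{\pm1}G^\pm$, and $\max(G^+,G^-)-\log^+\|\cdot\|$ is bounded \cite{BS}.

Fix a number $q$ with $|q|>\lambda$, and define $\kappa\in(0,1)$ by $|q|^\kappa=\lambda$. Let $\cS$ be the space of holomorphic maps
$$\varphi:\bC^\times\to\bC^2\qquad\mbox{such that}\qquad\varphi(qx)=f(\varphi(x)),$$
with the topology of locally uniform convergence. The group $\bC^\times$ acts on $\cS$ by rescaling $x$. We write $u_j$ also for $u_j\circ\varphi$ and put
$$a^\pm(\varphi):=\max_x|x|^{\mp\kappa}G^\pm(\varphi(x)),\qquad N:=\sqrt{a^+a^-},\qquad I:=\oint_{|x|=1}u_0\,du_1 .$$
The maxima are taken over the elliptic curve $E:=\bC^\times/q^{\bZ}$. Rescaling by $c$ multiplies $a^\pm$ by $|c|^{\pm\kappa}$. So the {\sl size} $N$ and the {\sl action} $I$ are continuous invariant functions on $\cS$.

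\begin{proposition} \label{prop:action}
There are constants $c,N_0>0$ such that $\log|I|\ge cN$ whenever $N\ge N_0$.
\end{proposition}

The proof occupies the rest of this section. We rescale so that $a^+=a^-=N$. Constants $c,c_i,C>0$ depend only on $f$ and $q$.

\subsection{A Point Far from the Julia Set} \label{ss:overlap}

The hypothesis $|q|>\lambda$ is used only in the following lemma.

\begin{lemma} \label{lem:overlap}
There is a point $x_0$ with $\sqrt{G^+G^-}(\varphi(x_0))\ge c_0N$.
\end{lemma}

\begin{proof}
Put $g^\pm:=G^\pm\circ\varphi/N$. The functions $g^+(x)$ and $g^-(1/x)$ extend to continuous subharmonic functions on $\bC$. Their maxima on $|x|=r$ lie between $r^\kappa/\lambda$ and $r^\kappa$.

Suppose that $g^+g^-\le\ve^2$ for a small $\ve>0$, and put $\rho:=(2\lambda\ve)^{-1/\kappa}$. The open sets $\{g^\pm>\ve\}$ are disjoint, and both meet every circle of radius $r\in[1/\rho,\rho]$. Their angular measures $\vartheta^\pm(r)$ on such a circle satisfy $\pi/\vartheta^++\pi/\vartheta^-\ge2$.

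We use the Carleman-Tsuji estimate \cite[Theorem III.68]{Tsuji}. Let a nonnegative subharmonic function have maximum $M(r)$ on $|x|=r$, and be positive on a proper subset of that circle of angular measure $\vartheta(r)$. Then
$$\pi\int_{2r_1}^{r_2/2}\frac{dr}{r\vartheta(r)}\le\log\frac{M(r_2)}{M(r_1)}+C .$$
Apply this to $\max(g^+(x)-\ve,0)$ and $\max(g^-(1/x)-\ve,0)$ with $r_1=1/\rho$ and $r_2=\rho$. Adding the results gives $4\log\rho\le4\kappa\log\rho+C$. Since $\kappa<1$, this bounds $\ve$ from below.
\end{proof}

\subsection{A Closed Form on the Elliptic Curve} \label{ss:form}

Define $k$-periodic constants $\beta_j$ by $\beta_0=1$ and $\beta_{j-1}=\delta_j\beta_j$. Put $e_j:=1/(m_j+1)$ and
$$w_j:=\beta_ju_ju_{j+1},\qquad
\varpi_j^+:=e_j\,dw_j-\beta_ju_{j+1}\,du_j,\qquad
\varpi_j^-:=\beta_{j-1}u_{j-1}\,du_j-e_j\,dw_{j-1}.$$
These forms are modeled on the Wronskians in the Mason-Stothers theorem \cite{Stothers}. By \eqref{eqn:rec},
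\begin{equation} \label{eqn:diff}
\varpi_j^+-\varpi_j^-=dQ_j,\qquad\varpi_{j+1}^--\varpi_j^+=\gamma_j\,dw_j .
\end{equation}
Here $\gamma_j:=1-e_j-e_{j+1}$, and $Q_j$ is a polynomial in $u_j$ of degree $\le m_j$ without constant term. Each $\varpi_j^\pm$ has integral $I$ over the unit circle. We shall patch these forms together, using at each point the index $j$ for which $|u_j|$ is smallest.

Let $J$ be a large integer, to be fixed at the end, and assume that $N$ is large in terms of $J$. Put
$$\mu:=N/J^2,\qquad T:=\exp(N/\sqrt J),\qquad t:=k\log|x|/\log|q| .$$
Replacing $x$ by $qx$ has the same effect on $(u_j,\,j+t)$ as replacing $j$ by $j+k$. For $0\le t\le k$ we have $\log|u_0|\le CN$. So iterating \eqref{eqn:esc} gives
\begin{equation} \label{eqn:range}
|u_j|\ge|u_{j\pm1}|\ \mbox{ and }\ \pm(j+t)\ge J/2\quad\Longrightarrow\quad\log|u_j|\le\mu .
\end{equation}

Take a smooth function $\chi:\bR\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Take also a smooth function $m(a,b)$ with bounded gradient such that $0\le m(a,b)-\max(a,b)\le1$, and $m(a,b)=\max(a,b)$ when $|a-b|\ge1$. Put $\ell_j^\pm(u):=m(\mu^{-1}\log|u|,\,\pm(j+t))$ and define smooth functions on $\bC^\times$ by
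$$\sigma_j:=\chi\bigl(\mu\,\{\ell_j^-(\delta_ju_{j-1})-\ell_j^+(u_{j+1})\}\bigr),\qquad
\tau_j:=\chi\bigl(\ell_j^-(u_j)-\ell_j^+(u_{j+1})\bigr).$$

\begin{lemma} \label{lem:cut}
The following hold.
\begin{enumerate}
\item[$(1)$] If $j+t\ge J$ then $\sigma_j=\tau_j=0$. If $j+t\le-J$ then $\sigma_j=\tau_j=1$.
\item[$(2)$] Near a point where $|u_j|\ge\max(T,|u_{j-1}|)$ we have $\sigma_j=\tau_j=0$. Near a point where $|u_j|\ge\max(T,|u_{j+1}|)$ we have $\sigma_j=\tau_{j-1}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the first half of each item, the second being symmetric.

(1) Let $i=j-1$ for $\sigma_j$ and $i=j$ for $\tau_j$. If $\log|u_i|\le\mu(j+t-3)$, the claim follows from $\ell_j^+\ge j+t$. Otherwise \eqref{eqn:range} forces $|u_{i-1}|<|u_i|$. Then $|u_{j+1}|\ge|u_i|^{3/2}$ by \eqref{eqn:esc}, and the claim follows again.

(2) By \eqref{eqn:range} we have $j+t>-J/2$. Put $a:=\mu^{-1}\log|u_j|\ge J^{3/2}$. Both terms $\ell_j^-$ are at most $a+2$, while $\ell_j^+(u_{j+1})\ge3a/2$.
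\end{proof}

By item (1) the sums in the following definitions are locally finite:
\begin{align}
\omega&:=\varpi_i^-+d\Bigl(\sum_{j\ge i}(\sigma_jQ_j+\tau_j\gamma_jw_j)-\sum_{j<i}\bigl((1-\sigma_j)Q_j+(1-\tau_j)\gamma_jw_j\bigr)\Bigr), \label{eqn:omega}\\
\psi_j&:=\sigma_j-\sigma_{j+1},\qquad
W:=\sum_j|\psi_j\beta_j|\,\bigl(|u_j\,du_{j+1}|+|u_{j+1}\,du_j|\bigr). \notag
\end{align}
Norms are taken in the flat metric $|dx/x|$. By \eqref{eqn:diff} the form $\omega$ does not depend on $i$. So it is invariant under $x\mapsto qx$ and descends to a closed $1$-form on $E$, with period $I$ along the unit circle. The function $W$ also descends to $E$.

\subsection{Pointwise Estimates} \label{ss:pointwise}

Put $\Theta:=\inf_j\max(|u_j|,|u_{j+1}|)$. Call a point {\sl high} if $\Theta>T$ and {\sl low} otherwise.

At a high point, \eqref{eqn:esc} shows that there is an index $j$ with $|u_j|\le|u_{j\pm1}|$, and that $|u_i|$ increases away from it in both directions. We call $j$ a {\sl valley}. It is unique unless two adjacent terms have the same smallest modulus. We have $\Theta=\min(|u_{j-1}|,|u_{j+1}|)$, and $|j+t|\le J/2+1$ by \eqref{eqn:range}. The high points form an open set on which $\Theta$ is continuous.

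\begin{lemma} \label{lem:high}
At every high point,
$$|\omega^{0,1}|\le\ve W,\qquad\sum_j|w_j\,d\psi_j|\le C|\omega|+\ve W,\qquad W\le C|\omega|+C\sum_j|\psi_j\,dw_j|+\ve W,$$
where $\ve\to0$ uniformly as $N\to\infty$ with $J$ fixed.
\end{lemma}

\begin{proof}
Let $j$ be a valley. Write $u=u_j$, $v=u_{j+1}$ and $s=\delta_ju_{j-1}$, and drop the index $j$ from the other symbols. Then $s+v=P(u)$. By Lemma \ref{lem:cut}(2), the only cut-offs that can be nonconstant near the point are $\tau_{j-1}$, $\tau$ and $\sigma=\chi(\log|s/v|)$. Moreover $\psi_j=\sigma$ and $\psi_{j-1}=1-\sigma$, and the other $\psi_i$ vanish.

We treat the case $|s|\ge|v|$. The opposite case is obtained by reversing the order of the indices. We have $1+|u|\le C|s|^{1/m}$, so $\tau_{j-1}=1$ near the point and
$$\omega=\varpi^+-d\bigl((1-\sigma)Q\bigr)+\gamma\,d(\tau w).$$
Put $A:=\beta u\,dv$ and $B:=\beta v\,du$. Then $dw=A+B$ and $\varpi^+=e\,dw-B=e(A-mB)$.

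{\sl Case $\log|s/v|>1$.} Here $\sigma=1$ nearby, so $W=|A|+|B|$ and all $d\psi_i$ vanish. We have
$$\omega=(e+\gamma\tau)\,dw-B+\gamma w\,d\tau .$$
Where $d\tau\ne0$ we have $\tau=\chi(\mu^{-1}\log|u/v|)$, so $|w\,d\tau|\le CW/\mu$. The three estimates follow.

{\sl Case $0\le\log|s/v|\le1$.} Here $\tau=0$ nearby, and $|P(u)|+|uP'(u)|\le C|v|$. Since $ds=P'(u)du-dv$, the quantity $|u\,ds|+|s\,du|$ is comparable to $|A|+|B|$, and hence so is $W$. The number $\ve_1:=(1+|u|)^{m-1}/|v|$ is at most $CT^{-1/m}$. From $uP'=mP+O(\ve_1|v|)$ we get
$$|w\,d(s/v)|=|uP'B-PA|/|v|\le C|\varpi^+|+C\ve_1W .$$
The same bound holds for $|w_j\,d\sigma|$ and $|w_{j-1}\,d\sigma|$. Also $|dQ|\le C\ve_1|B|$ and $|Q|\le C\ve_1|w|$. Hence $|\omega-\varpi^+|\le C\ve_1W$, and the first two estimates follow.

For the third, note that $W\le C|\varpi^+|+C|dw_j|$. Since $|\varpi^+-\varpi^-|=|dQ|\le C\ve_1W$, we have likewise $W\le C|\varpi^+|+C|dw_{j-1}|+C\ve_1W$. Average these two inequalities with weights $\sigma$ and $1-\sigma$.
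\end{proof}

\begin{lemma} \label{lem:low}
On the set of low points of $E$, the functions $|\omega|$, $W$ and $\sum_j|w_j\,d\psi_j|$ have $L^2$-norm at most $T^C$.
\end{lemma}

\begin{proof}
Take a low point with $0\le t\le k$. By \eqref{eqn:esc} the indices $i$ with $\max(|u_i|,|u_{i+1}|)\le T$ form an interval. By \eqref{eqn:range} it contains an $i$ with $|i|\le J$. Use this $i$ in \eqref{eqn:omega}.

By Lemma \ref{lem:cut}, the three functions then involve only terms $u_j$ with $|j|\le2J$ and with $j$ within distance $3$ of the interval. These terms are bounded by $T^C$, by \eqref{eqn:rec}. A logarithmic derivative $du_j/u_j$ enters the derivative of a cut-off only where $\log|u_j|\ge-\mu(J+2)$, and there $|u_j|\ge1/T$. Hence the three functions are bounded by
$$T^C\Bigl(1+\sum_{|j|\le2J}\frac{|du_j|}{1+|u_j|^2}\Bigr).$$
The square of each summand is a constant times the Laplacian of $\log(1+|u_j|^2)$. This subharmonic function is $O_J(N)$ on $-k\le t\le2k$. So the integral of its Laplacian over $0\le t\le k$ is $O_J(N)$, which is at most $T$ for large $N$.
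\end{proof}

\subsection{Estimate of the Action} \label{ss:action}

\begin{proof}[Proof of Proposition $\ref{prop:action}$]
Write $\|\cdot\|$ for the $L^2$-norm on $E$. We bound $\|W\|$ from above and from below.

{\sl Upper bound.} The function $F=\psi_jw_j$ has compact support in $\bC^\times$, so $\partial F$ and $\bar\partial F$ have the same $L^2$-norm there. Since $w_j$ is holomorphic, this gives
$$\int_{\bC^\times}|\psi_j\,dw_j|^2\le C\int_{\bC^\times}|w_j\,d\psi_j|^2 .$$
Summing over $0\le j<k$ gives the same inequality for the sums over all $j$, integrated over $E$. At a high point at most two of the $\psi_j$ are nonzero. So Lemmas \ref{lem:high} and \ref{lem:low} yield
$$\|W\|\le C\|\omega\|+C\ve\|W\|+T^C,\qquad\|\omega^{0,1}\|\le\ve\|W\|+T^C .$$

Write the closed form as $\omega=\alpha\,dx/x+\alpha'\,d\bar x/\bar x+d\Sigma$, with constants $\alpha,\alpha'$ and a function $\Sigma$ on $E$. Both $|\alpha'|$ and $\|\partial\Sigma\|=\|\bar\partial\Sigma\|$ are at most $C\|\omega^{0,1}\|$. Also $I=2\pi i(\alpha-\alpha')$. Hence $\|\omega\|\le C|I|+C\|\omega^{0,1}\|$. For large $N$ we conclude that
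\begin{equation} \label{eqn:upper}
\|W\|\le C|I|+\exp(CN/\sqrt J).
\end{equation}

{\sl Lower bound.} The product $G^+G^-$ is $f$-invariant. So Lemma \ref{lem:overlap} and \eqref{eqn:rec} give $\log\Theta(x_0)\ge c_1N$ for large $N$. Put $c_2:=c_1/(2\max m_j)$ and take $J$ so large that $2T<e^{c_2N}$. Let $D$ be the component of $\{\Theta>e^{c_2N}\}$ containing $x_0$.

We claim that $D$ contains a point $x_1$ with two valleys. Otherwise the valley $j$ is constant on $D$. Then $t$ is bounded on $D$, so $D$ is relatively compact in $\bC^\times$. On $\partial D$ we have $|u_j|\le\min|u_{j\pm1}|=e^{c_2N}$, and hence $|u_{j+1}|\le Ce^{c_1N/2}$ by \eqref{eqn:rec}. This contradicts the maximum principle at $x_0$.

Thus $|u_j(x_1)|=|u_{j+1}(x_1)|=:r>e^{c_2N}$ for some $j$. Consider the ball of radius $r/4$ centered at $(u_j,u_{j+1})(x_1)$, and let $D'$ be its preimage under $(u_j,u_{j+1})$. Every point of $D'$ is high, with valley $j$ or $j+1$. At such a point $\psi_j=1$ and the other $\psi_i$ vanish. So $D'$ is relatively compact in $\bC^\times$ and injects into $E$.

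The map from $D'$ to the ball is therefore proper. By Lelong's inequality its image has area at least $\pi r^2/16$. On $D'$ we have $W\ge cr(|du_j|+|du_{j+1}|)$. Hence
$$\|W\|\ge cr^2\ge c\,e^{2c_2N}.$$
Now fix $J$ so large that $C/\sqrt J\le c_2$ in \eqref{eqn:upper}. Then $\log|I|\ge c_2N$ for all large $N$.
\end{proof}

\section{H\'enon Maps} \label{sec:henon}

We keep the notation of \S\ref{sec:curves}.

\begin{lemma} \label{lem:space}
The space $\cS$ is a locally finite-dimensional reduced complex space. On it $I$ is holomorphic and $\log N$ is plurisubharmonic or identically $-\infty$ on each irreducible component. For $0<a\le b$ the set $\{a\le N\le b\}$ is compact modulo $\bC^\times$.
\end{lemma}

\begin{proof}
Consider the Banach space of maps to $\bC^2$ that are continuous on $|q|^{-1}\le|x|\le|q|$ and holomorphic inside. A solution of the functional equation on this annulus extends uniquely to $\bC^\times$. So $\cS$ is the subset of this Banach space cut out by holomorphic equations.

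By Cauchy's formula every $\varphi\in\cS$ satisfies $\varphi=\mathcal K(\varphi)$, where
$$2\pi i\,\mathcal K(\varphi)(x):=\oint_{|\zeta|=|q|^2}\frac{f^2(\varphi(\zeta/q^2))}{\zeta-x}\,d\zeta-\oint_{|\zeta|=|q|^{-2}}\frac{f^{-2}(\varphi(q^2\zeta))}{\zeta-x}\,d\zeta .$$
The map $\mathcal K$ is holomorphic and has compact derivative. By the implicit function theorem, $\cS$ is locally an analytic subset of a finite-dimensional submanifold. Evaluations and $I$ are holomorphic on it.

Let $z\mapsto\varphi_z$ be a holomorphic disk in $\cS$ and let $g(z)$ be a polynomial. The continuous function
$$|e^{g(z)}|^{\pm\kappa}a^\pm(\varphi_z)=\max_x|x|^{\mp\kappa}G^\pm\bigl(\varphi_z(e^{g(z)}x)\bigr)$$
is subharmonic. Since $g$ is arbitrary, $\log a^\pm(\varphi_z)$ is subharmonic or identically $-\infty$. The last assertion follows from Montel's theorem after rescaling to $a^+=a^-$.
\end{proof}

\begin{proposition} \label{prop:liouville}
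If $N$ vanishes at a point of a connected component $Z$ of $\cS$, then it vanishes identically on $Z$.
\end{proposition}

\begin{proof}
Suppose that $Z':=Z\cap\{N\ge N_0\}$ is nonempty, and let $\ve>0$. By Proposition \ref{prop:action} we have $|I|>1$ on $Z'$, and
$$\log N-\ve\log|I|\longrightarrow-\infty\qquad\mbox{as}\quad N\to\infty .$$
So this function attains its maximum on $Z'$. It does so at some point with $N=N_0$. Otherwise, by the maximum principle, the set where it is maximal would be open and closed in $Z$, whereas $Z'\ne Z$.

Hence $\log N\le\log N_0+\ve\log|I|$ on $Z'$. Letting $\ve\to0$ shows that $N\le N_0$ on $Z$. If $N$ were not identically zero on $Z$, it would now attain a positive maximum. By the maximum principle it would be constant on $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main3}$]
Replacing $f$ by $f^n$, we may assume that the point is fixed. A field automorphism of $\bC$ preserves the Jacobian $1$, the dynamical degree and formal linearizability. It can send $q$ to any of its conjugates, or to any transcendental number if $q$ is transcendental. We may also exchange $q$ and $q^{-1}$. So it suffices to derive a contradiction from $|q|>\lambda$.

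Let $\Phi$ be a formal linearization, so that $f(\Phi(x,y))=\Phi(qx,y/q)$. Take it tangent to the identity in eigencoordinates. Composing $\Phi$ with the inverse of its resonant part, we may assume that it has no nonlinear resonant terms. The nonzero divisors $q^i-q^{\pm1}$, $i\in\bZ$, are bounded away from zero. So $\Phi$ converges by the method of majorants; compare Moser \cite{Moser1}.

For $(\alpha,\beta)$ in a small bidisk, the map $x\mapsto\Phi(\alpha x,\beta/x)$ solves the functional equation on $|q|^{-1}\le|x|\le|q|$. It thus defines a point $\varphi_{\alpha,\beta}\in\cS$, depending continuously on $(\alpha,\beta)$. Since $\varphi_{0,0}$ is constant, Proposition \ref{prop:liouville} gives $N(\varphi_{\alpha,\beta})=0$ throughout the bidisk.

On the other hand, fix a small $\alpha\ne0$. The map $\varphi_{\alpha,0}$ parametrizes the unstable manifold, on which $G^-=0$. It is nonconstant and entire, hence unbounded, so $a^+(\varphi_{\alpha,0})>0$. Likewise $a^-(\varphi_{0,\alpha})>0$. By continuity, $a^+(\varphi_{\alpha,\beta})>0$ and $a^-(\varphi_{\beta,\alpha})>0$ for small $\beta\ne0$.

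The points $(\alpha,\beta)$ and $(\beta,\alpha)$ lie on the same connected level set of the product of the coordinates in the bidisk. Along this level set $\varphi$ changes only by rescaling $x$. Hence $a^-(\varphi_{\alpha,\beta})>0$ as well, and $N(\varphi_{\alpha,\beta})>0$. This is a contradiction.
\end{proof}

\end{document}
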